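\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\range}{range}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Sym}{{\mathcal S}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fp}{{\mathfrak p}}

\title[Sums of squares without rational decomposition]{The codimension of the set of sums of squares without rational decomposition}
\author{Claude}
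\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Some forms with rational coefficients are sums of squares (SOS) over $\R$ but not over $\Q$. We consider the problem of measuring how many such forms there are. They lie on the boundary of the SOS cone, and Capco and Scheiderer proved that, for ternary sextics and quaternary quartics, those without real zeros lie in a thin subset of that boundary. We prove that, for every degree and number of variables, all of them lie in an algebraic set of codimension at least two in the space of forms. In particular, they are not Zariski dense in any component of the boundary hypersurface.

We then show that this bound is sharp. With finitely many exceptions, for forms of even degree at least four in at least three variables the Zariski closure of the set of counterexamples has codimension exactly two.
\end{abstract}

\maketitle

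\section{Introduction}

Writing a polynomial as a sum of squares is the oldest way of certifying that it is non-negative. D.~Hilbert showed in 1888 \cite{Hilbert} that such a certificate exists for every non-negative form of degree $2d$ in $n$ variables exactly when $n \le 2$, $2d = 2$ or $(n,2d) = (3,4)$. Today these certificates are found numerically by semidefinite programming, and the numerical output has to be converted into an exact identity before it can be used in a proof. This led B.~Sturmfels to ask whether a rational form that is a sum of squares over $\R$ must be a sum of squares over $\Q$.

The answer is positive in the interior of the cone of sums of squares, as shown by C.~Hillar \cite{Hillar}, and H.~Peyrl and P.~Parrilo \cite{PP} gave a rounding procedure for that case. On the boundary it is negative. C.~Scheiderer \cite{Scheiderer} constructed counterexamples for all $n \ge 3$ and $2d \ge 4$ as norms of linear forms, and proved that for ternary quartics every counterexample is a product of complex linear forms. S.~Laplagne \cite{Lap23} later found a counterexample without real zeros, a quartic in eight variables.

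These constructions produce very special forms, and they leave open how large the set of all counterexamples is. The Zariski closure of the boundary of the cone is a hypersurface, and the counterexamples could a priori be Zariski dense in one of its components. This matters in polynomial optimization, because the certificate for an optimal bound always lies on the boundary.

The closest result that we know is due to J.~Capco and C.~Scheiderer \cite{CS}. They proved that for $(n,2d) = (3,6)$ and $(4,4)$ the counterexamples without real zeros lie in a thin subset of the boundary. Their argument relies on the explicit description of the boundary in these two cases \cite{Ble12, BHORS}. No such description is available in general.

In Section \ref{section:upper} we solve the density problem for all $n$ and $d$, with no hypothesis on the real zeros. The counterexamples always lie in an algebraic set of codimension at least two. The proof does not need to know the boundary. At a smooth point, the gradient of its equation gives a facial reduction step defined over the field of the input, and a dimension count shows that this single step is almost always enough. The argument applies to any semidefinite program in standard form with rational constraint matrices.

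One might expect the true codimension to be much larger, since the products of linear forms make up a set of dimension only $2d(n-1)+1$. In Section \ref{section:lower} we show that it is not. We construct counterexamples along the intersection of two Galois conjugate branches of the boundary hypersurface, and we prove that they are dense in a piece of that intersection.

To summarize, we prove that the Zariski closure of the set of counterexamples has codimension at least two (Corollary \ref{coro:upper}); that for a general objective an optimal certificate exists over the field generated by the optimal value (Corollary \ref{coro:opt}); and that the codimension is exactly two when $n \ge 6$ and $2d \ge 4$, when $n \in \{4,5\}$ and $2d \ge 8$, and when $n = 3$ and $2d \ge 28$ (Theorem \ref{theorem:sharp}). The finitely many cases in which we do not determine the exact codimension are listed in Remark \ref{remark:left}.

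\section{Preliminaries and notation}

\subsection{Sums of squares and Gram matrices}
Let $R = \R[x_1, \dots, x_n]$, let $R_e$ be the space of forms of degree $e$, and put $N = \dim R_{2d}$. We denote by $\cE_{n,2d} \subset R_{2d}$ the set of forms with rational coefficients that are sums of squares over $\R$ but not over $\Q$.

Let $\Sym^m$ be the space of real symmetric $m \times m$ matrices. We write $X \succeq 0$ when $X$ is positive semidefinite. If $v$ is the vector of the $m$ monomials of degree $d$, a \emph{Gram matrix} of $f \in R_{2d}$ is a matrix $X \in \Sym^m$ with $f = v^t X v$. The map $X \mapsto v^t X v$ is linear, surjective and defined over $\Q$. A form is a sum of squares over $\R$ if and only if it has a Gram matrix $X \succeq 0$, and over $\Q$ if and only if $X$ can moreover be chosen rational (see \cite{PP}).

Throughout, $r = x_1^2 + \dots + x_n^2$. By the multinomial theorem, every power of $r$ has a positive definite Gram matrix.

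\subsection{Solutions over a subfield}
Let $\cA : \Sym^m \to \R^N$ be any surjective linear map defined over $\Q$. For $b \in \R^N$ we consider the semidefinite program
\begin{equation}
\label{SDP}
\cA(X) = b, \qquad X \succeq 0.
\end{equation}
The feasible right-hand sides form a convex cone $\cC$ with non-empty interior, which need not be closed. For a subspace $W \subset \R^m$ we put
\[
\cC_W = \{\cA(X) : X \succeq 0,\ \range X \subset W\}.
\]

Passing from $\cC$ to $\cC_W$ is a step of facial reduction \cite{BW}. The next lemma is known for Gram matrices \cite[Theorem 1.2]{Hillar}, \cite[Section 4]{Scheiderer}, and rounding after facial reduction is used in \cite{Lap20} to compute exact decompositions.

\begin{lemma}
\label{lemma:round}
Let $k \subset \R$ be a field, let $W$ be defined over $k$, and let $b \in k^N$ lie in the relative interior of $\cC_W$. Then \eqref{SDP} has a solution with entries in $k$.
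\end{lemma}

\begin{proof}
A linear map sends the relative interior of a convex set onto the relative interior of its image \cite[Theorem 6.6]{Rock}. So the affine space $\{X \in \Sym^m : \range X \subset W,\ \cA(X) = b\}$ contains a matrix that is positive definite on $W$. This condition is open. The affine space is defined over $k$, so its $k$-points are dense in it.
\end{proof}

\subsection{Semialgebraic sets}
\label{sub:sa}
We use the fiber dimension theorem \cite[Chapter 4]{vdD}. If all the non-empty fibers of a semialgebraic map $\gamma$ on a set $M$ have dimension $j$, then $\dim M = \dim \gamma(M) + j$. If they have dimension at most $j$, then $\dim M \le \dim\gamma(M) + j$.

We call a set \emph{$\Q$-definable} if it is defined by a first order formula over the ordered field $\R$ with rational parameters. By quantifier elimination, a $\Q$-definable set with empty interior lies in the zero set of a non-zero rational polynomial.

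It follows that a $\Q$-definable set $B \subset \R^N$ of dimension at most $N-2$ lies in an algebraic set defined over $\Q$ of dimension at most $N-2$. Indeed, we apply the previous statement to the $N$ projections of $B$ that forget one coordinate. On the common zero set of the resulting polynomials, no $N-1$ coordinates are algebraically independent.

\subsection{Complete intersections}
\label{sub:ci}
Let $g_1, \dots, g_n$ be forms of positive degrees $d_1, \dots, d_n$ with no common zero in $\C^n \setminus \{0\}$. Let $J = (g_1, \dots, g_n)$, $A = R/J$ and $c = \sum_i (d_i - 1)$. The following facts are standard (see \cite[Chapters 17, 18 and 21]{Eisenbud}).
\begin{enumerate}
\item The $g_i$ form a regular sequence in any order, and $\dim A_e$ depends only on $e$ and the degrees $d_i$.
\item We have $A_e = 0$ for $e > c$ and $\dim A_c = 1$. The multiplication $A_e \times A_{c-e} \to A_c$ is a perfect pairing.
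\item Any set of forms that gives a basis of $A$ generates $R$ as a module over $\R[g_1, \dots, g_n]$.
\end{enumerate}

\section{Exact solutions outside a set of codimension two}
\label{section:upper}

For $b \in \R^N$, let $\Q(b)$ be the field generated by the coordinates of $b$.

\begin{theorem}
\label{theorem:upper}
Let $\cA : \Sym^m \to \R^N$ be a surjective linear map defined over $\Q$. There is an algebraic set $Z \subset \R^N$, defined over $\Q$ and of codimension at least two, such that for every $b \in \cC \setminus Z$ the program \eqref{SDP} has a solution with entries in $\Q(b)$.
\end{theorem}

\begin{proof}
For $b$ in the interior of $\cC$ we apply Lemma \ref{lemma:round} with $W = \R^m$. So we only have to consider the points of $\cC \cap \partial\cC$.

The boundary $\partial\cC$ is $\Q$-definable and has empty interior. Hence it lies in the zero set of a non-zero squarefree polynomial $P$ with rational coefficients. Since $P$ is squarefree, the set
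\[
Z_1 = \{b : P(b) = 0,\ \nabla P(b) = 0\}
\]
has codimension at least two. Put $M = (\cC \cap \partial\cC) \setminus Z_1$.

\smallskip
{\bf The supporting functional is defined over $\Q(b)$.}
Let $b \in M$, and let $\ell$ be a non-zero linear functional with $\ell \ge 0$ on $\cC$ and $\ell(b) = 0$. Near $b$, the set $\{P = 0\}$ is a smooth manifold of dimension $N-1$. It contains $\partial\cC$, which is a topological manifold of dimension $N-1$ because $\cC$ is convex with non-empty interior. By invariance of domain, the two sets coincide near $b$.

Therefore $\ell$ has a local minimum at $b$ on $\{P = 0\}$, and $\ell$ is proportional to $\nabla P(b)$. So $\ell$ is unique up to a positive factor, and we can choose it with coefficients in $\Q(b)$.

Write $\ell(\cA(X)) = \operatorname{tr}(YX)$ with $Y \in \Sym^m$. The matrix $Y$ has entries in $\Q(b)$, and $Y \succeq 0$ because $\ell \ge 0$ on $\cC$. For $X \succeq 0$, we have $\operatorname{tr}(YX) = 0$ if and only if $\range X \subset \ker Y$. Thus the face
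\[
F_\ell = \cC \cap \ker\ell
\]
equals $\cC_W$, where $W = \ker Y$ is defined over $\Q(b)$. By Lemma \ref{lemma:round}, the conclusion holds for $b$ whenever $b$ lies in the relative interior of $F_\ell$.

\smallskip
{\bf The remaining points have codimension at least two.}
For $b \in M$, let $\gamma(b)$ be the supporting functional at $b$ of norm one. Let $B$ be the set of points $b \in M$ that are not in the relative interior of $F_{\gamma(b)}$. The map $\gamma$ and the set $B$ are $\Q$-definable.

For $j \ge 0$ put $L_j = \{\ell \in \gamma(M) : \dim F_\ell = j\}$. If $\ell \in L_j$, then $\gamma^{-1}(\ell) = F_\ell \setminus Z_1$. This is a non-empty relatively open subset of the convex set $F_\ell$, so it has dimension $j$. Hence
\[
\dim L_j + j = \dim \gamma^{-1}(L_j) \le N-1
\]
whenever $L_j$ is not empty.

On the other hand, $B \cap \gamma^{-1}(\ell)$ lies in the relative boundary of $F_\ell$. It is empty if $j = 0$ and has dimension at most $j-1$ otherwise. So $B \cap \gamma^{-1}(L_j)$ has dimension at most $N-2$ for every $j$, and the same is true of $B$. By Section \ref{sub:sa}, $B$ lies in an algebraic set $Z_2$ defined over $\Q$ of codimension at least two. We take $Z = Z_1 \cup Z_2$.
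\end{proof}

Applying the theorem to the map $X \mapsto v^t X v$, we obtain our first main result.

\begin{coro}
\label{coro:upper}
For all $n$ and $d$, the Zariski closure of $\cE_{n,2d}$ has codimension at least two in $R_{2d}$. In particular, it contains no irreducible component of the boundary hypersurface of the cone of sums of squares.
\end{coro}

The theorem also applies to irrational points of the boundary, such as the ones produced by optimization.

\begin{coro}
\label{coro:opt}
Let $b_0 \in \Q^N$. There is a non-zero polynomial $P_0$ with the following property. If $b \in \Q^N$, $P_0(b) \ne 0$ and $\lambda$ is a real number with $b - \lambda b_0 \in \cC$, then there is $X \succeq 0$ with entries in $\Q(\lambda)$ and $\cA(X) = b - \lambda b_0$.
\end{coro}

\begin{proof}
The set $Z + \R b_0$ has dimension at most $N-1$. Take $P_0$ vanishing on it.
\end{proof}

For instance, let $f$ be a rational form and let $\lambda$ be the largest number such that $f - \lambda r^d$ is a sum of squares. If $f$ lies outside a fixed hypersurface, then $f - \lambda r^d$ has a positive semidefinite Gram matrix over $\Q(\lambda)$. We do not need the optimal Gram matrix to be unique.

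\begin{example}
It is essential in Theorem \ref{theorem:upper} that the whole right-hand side is allowed to vary. We add a parameter $b$ to a well-known example \cite[Example 2.6]{Henrion}:
\[
\begin{pmatrix} 1 & y \\ y & 2+b \end{pmatrix} \succeq 0, \qquad
\begin{pmatrix} 2y & 2 \\ 2 & y \end{pmatrix} \succeq 0.
\]
This system in the unknown $y$ is feasible for $b \ge 0$ and strictly feasible for $b > 0$. For $b = 0$ its only solution is $y = \sqrt 2$. So the statement fails for projections of general spectrahedra.
\end{example}

\section{Families of counterexamples of codimension two}
\label{section:lower}

We now prove that Corollary \ref{coro:upper} cannot be improved.

\begin{theorem}
\label{theorem:sharp}
Assume that one of the following holds:
\[
n \ge 6,\ d \ge 2; \qquad n \in \{4,5\},\ d \ge 4; \qquad n = 3,\ d \ge 14.
\]
Then the closure of $\cE_{n,2d}$ in the Euclidean topology contains a submanifold of dimension $N-2$. Consequently, the Zariski closure of $\cE_{n,2d}$ has codimension exactly two.
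\end{theorem}

The proof uses a polynomial map $\Phi$ that parametrizes a piece of the boundary. If a parameter $p$ has coordinates in $\Q(\sqrt2)$ and $p'$ is its conjugate, then $\Phi(p)$ is rational exactly when $\Phi(p) = \Phi(p')$. We choose $\Phi$ so that this equation is linear in many of the unknowns, which gives it many rational solutions.

For the rest of the section we fix the degrees
\[
(d_1, \dots, d_n) =
\begin{cases}
(1, \dots, 1, 2, 2, d, d) & \text{if } n \ge 4,\\
(4, d-1, d) & \text{if } n = 3,
\end{cases}
\]
where the first line has $n-4$ entries equal to $1$. In both cases $d_i \le d = d_n$ for all $i$, and
\begin{equation}
\label{degrees}
\sum_{i<n} (d_i - 1) = d+1, \qquad 2(d - d_{n-1}) < d_i \quad \text{for } i \ne n-1.
\end{equation}
In particular $\sum_{i \le n} (d_i - 1) = 2d$. To a sequence $g = (g_1, \dots, g_n)$ with $g_i \in R_{d_i}$ we associate the ideals
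\[
K = (g_1, \dots, g_{n-2}), \qquad I = (g_1, \dots, g_{n-1}), \qquad J = (g_1, \dots, g_n).
\]
For a second sequence $g'$ we define $K'$ and $I'$ in the same way.

\subsection{A piece of the boundary}
We call $g$ \emph{definite} if the $g_i$ have no common zero in $\C^n \setminus \{0\}$ and there is a non-zero linear functional $\ell$ on $R_{2d}$ that vanishes on $J_{2d}$ and is non-negative on squares. By Section \ref{sub:ci}, the kernel of $\ell$ is then $J_{2d}$, and the bilinear form $\ell(q_1q_2)$ on $R_d$ has kernel $J_d$. Since this form is positive semidefinite,
\begin{equation}
\label{kernel}
\ell(q^2) = 0 \iff q \in J_d \qquad (q \in R_d).
\end{equation}

G.~Blekherman \cite{Ble12, Ble15} constructed functionals of this kind from Cayley--Bacharach relations, and their connection with the boundary is studied in \cite{BHORS, BS}. We use the following explicit version of his construction. A similar arrangement of hyperplanes appears in \cite{Khovanskii}.

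\begin{lemma}
\label{lemma:grid}
The definite sequences form an open set. It contains the sequence
\begin{equation}
\label{grid}
g_i = \prod_{k=0}^{d_i - 1} (x_i - k x_n) \quad (i < n), \qquad
g_n = \prod_{k=1}^{d} \Bigl( \bigl(k + \tfrac12\bigr) x_n - \sum_{i<n} x_i \Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Having no common zero is an open condition. Under this condition $J_d$ and $J_{2d}$ have constant dimension, so they vary continuously with $g$, and locally we can choose $\ell$ continuously. At a definite sequence, fix a complement of $J_d$ in $R_d$. The form $\ell(q^2)$ is positive definite on it. For nearby sequences it is still a complement and the form is still positive definite on it. This proves openness.

Now consider \eqref{grid}. The common projective zeros of $g_1, \dots, g_{n-1}$ are the points $(a,1)$ with $a \in \prod_{i<n} \{0, \dots, d_i - 1\}$. Put $|a| = \sum_i a_i$, so that $0 \le |a| \le d+1$. The value $g_n(a,1)$ is positive for $a = 0$ and has sign $(-1)^{|a|-1}$ for $a \ne 0$. In particular the $g_i$ have no common zero.

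Let $c_a = (-1)^{|a|} \prod_{i<n} \binom{d_i - 1}{a_i}$. By \eqref{degrees}, every monomial of degree at most $d$ in $x_1, \dots, x_{n-1}$ has degree less than $d_i - 1$ in some variable $x_i$. Taking finite differences, we get
\[
\sum_a c_a\, q(a,1) = 0 \qquad \text{for all } q \in R_d.
\]
Therefore the functional
\[
\ell(f) = \sum_a w_a f(a,1), \qquad w_a = -\frac{c_a}{g_n(a,1)},
\]
vanishes on $J_{2d}$. The weights $w_a$ are positive for $a \ne 0$.

Subtracting a multiple of $g_n$ from $q \in R_d$ does not change $\ell(q^2)$. So we may assume that $q(0,1) = 0$, and then $\ell(q^2) \ge 0$. The inequality is strict for $q = x_n^{d-1} \sum_{i<n} x_i$, so $\ell \ne 0$.
\end{proof}

Let $\cH$ be the space of symmetric matrices $h = (h_{ij})_{i,j<n}$ with $h_{ij} \in R_{2d - d_i - d_j}$. Let $v_i$ be the vector of monomials of degree $d - d_i$. A \emph{Gram matrix} of $h$ is a real symmetric block matrix $G = (G_{ij})$ with $h_{ij} = v_i^t G_{ij} v_j$.

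We call $h$ \emph{definite} if it has a positive definite Gram matrix. The linear map $G \mapsto h$ is surjective, so this is an open condition. Diagonalizing $G$, we can write a definite $h$ as
\begin{equation}
\label{hsum}
h = \sum_\nu a_\nu a_\nu^t, \qquad \text{where } (a_\nu)_\nu \text{ is a basis of } \bigoplus_{i<n} R_{d - d_i}.
\end{equation}

Let $\cP$ be the vector space of all pairs $p = (g,h)$. We say that $p$ is definite if $g$ and $h$ are, and we define
\[
\Phi : \cP \to R_{2d}, \qquad \Phi(g,h) = \sum_{i,j<n} h_{ij}\, g_i g_j + g_n^2.
\]

\begin{lemma}
\label{lemma:rank}
If $p$ is definite, then $\Phi(p)$ is a sum of squares over $\R$, and the differential $d\Phi_p$ has rank $N-1$.
\end{lemma}

\begin{proof}
By \eqref{hsum}, $\Phi(p) = \sum_\nu \bigl(\sum_{i<n} a_{\nu i}\, g_i\bigr)^2 + g_n^2$. This proves the first claim.

The derivative of $\Phi$ at $p$ in the direction $(\delta, \eta)$ is
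\[
\sum_{i,j<n} \eta_{ij}\, g_i g_j + 2 \sum_{i,j<n} h_{ij}\, \delta_j\, g_i + 2 \delta_n g_n.
\]
So the image of $d\Phi_p$ lies in the hyperplane $J_{2d}$ and contains the degree $2d$ part of $I^2 + (g_n)$. Modulo the latter, every element of $J_{2d}$ can be written as $\sum_{i<n} b_i g_i$, and this expression depends only on the classes of the $b_i$ in $A = R/J$. It is therefore enough to prove that the map
\[
\bigoplus_{i<n} A_{d_i} \longrightarrow \bigoplus_{i<n} A_{2d - d_i}, \qquad \delta \mapsto h\delta,
\]
is surjective.

By Section \ref{sub:ci} the two spaces have the same dimension, so we prove injectivity. Suppose that the entries of $h\delta$ lie in $J$. Then
\[
0 = \ell(\delta^t h \delta) = \sum_\nu \ell\bigl( (a_\nu^t \delta)^2 \bigr),
\]
and \eqref{kernel} gives $a_\nu^t \delta \in J$ for all $\nu$. The $a_\nu$ form a basis, so $R_{d - d_i} \delta_i \subset J$ for each $i$. Hence $R_{2d - d_i}\delta_i \subset J$, and $\delta_i \in J$ because the pairing is perfect.
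\end{proof}

\subsection{Conjugate parameters}
Let $F = \Q(\sqrt2) \subset \R$. The obstruction to a rational decomposition can be read off from one entry of the conjugate of $h$.

\begin{lemma}
\label{lemma:obstruction}
Let $p = (g,h)$ be definite, with coefficients in $F$, and let $p' = (g',h')$ be its conjugate over $\Q$. Assume that $\Phi(p) = \Phi(p')$ and that $h'_{n-1,n-1}$ takes a negative value on $\R^n$. Then $\Phi(p) \in \cE_{n,2d}$.
\end{lemma}

\begin{proof}
The form $f = \Phi(p)$ equals its conjugate, so it has rational coefficients. By Lemma \ref{lemma:rank} it is a sum of squares over $\R$.

Suppose that $f = \sum_\mu q_\mu^2$ with rational forms $q_\mu$ of degree $d$. Since $f \in J$, we have $\ell(f) = 0$, and so $q_\mu \in J_d$ by \eqref{kernel}. The $g_i$ have coefficients in $F$, so by linear algebra $q_\mu = \sum_i b_{\mu i}\, g_i$ for some forms $b_{\mu i}$ of degree $d - d_i$ over $F$.

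Let $J_0$ be the ideal generated by the $g_i$ with $i \ne n-1$. Reducing both expressions for $f$ modulo $J_0$, we get
\[
\Bigl( h_{n-1,n-1} - \sum_\mu b_{\mu,n-1}^2 \Bigr)\, g_{n-1}^2 \in J_0.
\]
The form $g_{n-1}$ is not a zero divisor modulo $J_0$, so the first factor lies in $J_0$. Its degree is $2(d - d_{n-1})$, which by \eqref{degrees} is smaller than the degree of every generator of $J_0$. Hence $h_{n-1,n-1} = \sum_\mu b_{\mu,n-1}^2$.

Conjugating this identity shows that $h'_{n-1,n-1}$ is a sum of squares of real forms. This contradicts the hypothesis.
\end{proof}

\subsection{Density of the rational solutions}
On $\cP \times \cP$ we use the coordinates $(p_0, p_1)$ given by
\[
p = p_0 + \sqrt2\, p_1, \qquad p' = p_0 - \sqrt2\, p_1.
\]
From now on, $(p,p')$ is an arbitrary real pair, with $p = (g,h)$ and $p' = (g',h')$. We call the pair \emph{rational} if $p_0$ and $p_1$ have rational coefficients. This means that $p$ has coefficients in $F$ and $p'$ is its conjugate.

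Write $g_n = u + \sqrt2\, w$ and $g_n' = u - \sqrt2\, w$. Then
\begin{equation}
\label{Psi}
\frac{\Phi(p) - \Phi(p')}{\sqrt2}
= \frac{1}{\sqrt2} \sum_{i,j<n} \bigl( h_{ij}\, g_i g_j - h'_{ij}\, g'_i g'_j \bigr) + 4uw,
\end{equation}
and this is a polynomial in $(p_0,p_1)$ with rational coefficients.

We split the coordinates into two groups. The group $s$ consists of the coefficients of $u$ and the coordinates that determine $g_i$ and $g'_i$ for $i < n$. The group $t$ consists of the coefficients of $w$ and the coordinates that determine $h$ and $h'$. The expression \eqref{Psi} is linear in $t$. We write it as $T_s\, t$, where the entries of the matrix $T_s$ are rational polynomials in $s$. The image of $T_s$ is
\begin{equation}
\label{image}
\bigl( I^2 + I'^2 + (u) \bigr)_{2d}.
\end{equation}

Let $U$ be the Zariski open set of those $s$ for which $T_s$ is surjective, and put
\[
V = \{(s,t) : s \in U,\ T_s\, t = 0\}.
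\]
The map $\Phi(p) - \Phi(p')$ is a submersion at every point of $V$. Hence $V$ is a smooth manifold, with tangent space
\begin{equation}
\label{tangent}
\{(\xi, \xi') \in \cP \times \cP : d\Phi_p(\xi) = d\Phi_{p'}(\xi')\}
\end{equation}
at $(p,p')$. By \eqref{image}, $V$ is invariant under the exchange of $p$ and $p'$.

Let $V_0 \subset V$ be the open subset where $p$ is definite and $h'_{n-1,n-1}$ takes a negative value.

\begin{prop}
\label{prop:dense}
If $V_0$ is not empty, then the Euclidean closure of $\cE_{n,2d}$ contains a submanifold of dimension $N-2$.
\end{prop}

\begin{proof}
For $s \in U$ and arbitrary $t$, put
\[
\Pi(s,t) = \bigl( s,\ t - T_s^* (T_s T_s^*)^{-1} T_s\, t \bigr),
\]
where $T_s^*$ is the transpose of $T_s$. This is a rational map defined over $\Q$. It is continuous on its domain, and its image is $V$. Therefore the rational pairs are dense in $V$.

Let $\Theta : V \to R_{2d}$ be the map $\Theta(p,p') = \Phi(p)$. By Lemma \ref{lemma:obstruction}, $\Theta$ sends the rational pairs of $V_0$ into $\cE_{n,2d}$. So the closure of $\cE_{n,2d}$ contains $\Theta(V_0)$. It remains to find a point of $V_0$ where $d\Theta$ has rank at least $N-2$.

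Let $\Delta(p,p')$ be the sum of the squares of the minors of order $N-1$ of $d\Phi_{p'}$. Exchanging the two components of a point of $V_0$, we get a point of $V$ whose second component is definite. By Lemma \ref{lemma:rank}, $\Delta$ does not vanish there. Hence $\Delta \circ \Pi$ is a non-zero rational function, and so $\Delta \ne 0$ on a dense subset of $V$.

Choose $(p,p') \in V_0$ with $\Delta(p,p') \ne 0$. Both $d\Phi_p$ and $d\Phi_{p'}$ have rank at least $N-1$. By \eqref{tangent}, the image of $d\Theta$ at this point is the intersection of their images, which has dimension at least $N-2$.
\end{proof}

Note that the sequence $g'$ of a point of $V_0$ is allowed to be degenerate. This makes such points easy to find.

\begin{prop}
\label{prop:criterion}
Let $g$ be a definite sequence. Assume that there are forms $g'_i \in R_{d_i}$ for $i < n$, possibly zero, such that
\begin{enumerate}
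\item[(i)] the form $\sigma = \sum_{i \le n-2} r^{d - d_i} g_i^2$ lies in $K'I'$;
\item[(ii)] the ideal $\fa = KI + K'I' + (g_n)$ contains $R_{2d}$.
\end{enumerate}
Then $V_0$ is not empty.
\end{prop}

\begin{proof}
Let $s$ be given by the forms $g_i$ and $g'_i$ for $i < n$, and by $u = g_n$. By (ii) and \eqref{image}, $s \in U$. We regard $t$ as a triple $(h,h',w)$.

Let $\cH_0 \subset \cH$ be the subspace of matrices whose last diagonal entry is zero. The elements of $(KI)_{2d}$ are exactly the forms $\sum k_{ij}\, g_i g_j$ with $k \in \cH_0$, and the same holds for $K'I'$ with $g'$ in place of $g$. Put
\[
D = \diag(r^{d-d_1}, \dots, r^{d-d_{n-2}}, 0), \qquad
E = \diag(0, \dots, 0, r^{d - d_{n-1}}).
\]
By (i), there is $D' \in \cH_0$ with $T_s(D, D', 0) = 0$. By (ii), there are $k, k' \in \cH_0$ and $w \in R_d$ with $T_s(E + k,\, -E + k',\, w) = 0$. Hence, for every $\varepsilon > 0$, the triple
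\[
\bigl( D + \varepsilon E + \varepsilon k,\ \ D' - \varepsilon E + \varepsilon k',\ \ \varepsilon w \bigr)
\]
defines a point $(p,p')$ of $V$. We claim that it lies in $V_0$ when $\varepsilon$ is small.

The last diagonal entry of its second matrix is $-\varepsilon r^{d - d_{n-1}}$, which takes negative values. The sequence of $p$ is $(g_1, \dots, g_{n-1}, g_n + \varepsilon\sqrt2\, w)$, which is definite for small $\varepsilon$ by Lemma \ref{lemma:grid}.

Finally, we separate the index $n-1$ from the others. Since $k \in \cH_0$, the matrix $D + \varepsilon E + \varepsilon k$ has a Gram matrix of the form
\[
\begin{pmatrix}
G_1 + \varepsilon B_1 & \varepsilon B_2 \\
\varepsilon B_2^t & \varepsilon G_2
\end{pmatrix},
\]
where $G_1, G_2, B_1, B_2$ do not depend on $\varepsilon$, and $G_1$ and $G_2$ are positive definite. For small $\varepsilon$ the upper left block is positive definite, and its Schur complement is $\varepsilon G_2 + O(\varepsilon^2)$. So this Gram matrix is positive definite.
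\end{proof}

\subsection{Choice of the second sequence}

\begin{proof}[Proof of Theorem \ref{theorem:sharp}]
Let $g$ be the sequence \eqref{grid}. By Propositions \ref{prop:dense} and \ref{prop:criterion}, the first claim follows once we find forms $g'_i$ satisfying (i) and (ii). The second claim then follows from Corollary \ref{coro:upper}.

In each case below, the forms $g'_i$ that we do not specify are zero. We will use that
\begin{equation}
\label{cube}
(K + K')^3 \subset K^2 + K'^2 \subset \fa.
\end{equation}

\smallskip
{\bf Case $n = 3$, $d \ge 14$.}
Take $g'_1 = r^2$. Then $\sigma = r^{d-4} g_1^2$ is divisible by $r^4$, which proves (i).

The ideal $\fa$ contains $g_1^2$, $r^4$ and $g_3$. The curves $g_1 = 0$ and $g_3 = 0$ are unions of real lines with no line in common. So they meet only at real points, where $r$ does not vanish. By Section \ref{sub:ci}, $\fa$ contains all forms of degree greater than $7 + 7 + (d-1) = d + 13$. Since $2d > d + 13$, this proves (ii).

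\smallskip
{\bf Case $n \in \{4,5\}$, $d \ge 4$.}
Take $g'_{n-3} = r$. We have $d - d_i \ge 2$ for $i \le n-2$, so $\sigma$ is divisible by $r^2$. This proves (i).

The projective zero set of $K$ is a union of four real lines, and $r$ has finitely many complex zeros on them. Choose a form $\theta$ that vanishes at none of these points. For $n = 5$ we take $\theta$ linear and put $g'_1 = \theta$. For $n = 4$ we take $\theta$ quadratic and put $g'_2 = \theta$.

The $n$ forms $g_1, \dots, g_{n-2}, r, \theta$ have degree at most $2$ and no common zero. Choose forms $\beta$ that give a basis of the quotient of $R$ by them. By Section \ref{sub:ci}, $R_{2d}$ is spanned by products $\pi\beta$, where $\pi$ is a monomial in these $n$ forms. For $n = 5$ all the $\beta$ have degree at most $3$. For $n = 4$ there is one further element $\beta_0$, of degree $4$.

If $\deg \pi \ge 5$, then $\pi$ has at least three factors, and $\pi \in \fa$ by \eqref{cube}. This covers every product except when $n = 4$, $d = 4$ and $\beta = \beta_0$. In that case we also put $g'_3 = \beta_0$. The monomial $\pi$ then has two factors. Either both are among $g_1, g_2$, and $\pi \in K^2$, or one of them lies in $K'$, and $\pi\beta_0 \in K'I'$. This proves (ii).

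\smallskip
{\bf Case $n \ge 6$, $d \ge 2$.}
Here $g_i = x_i$ for $i \le n-4$, and $g_i = x_i(x_i - x_n)$ for $i = n-3, n-2$. Take
\[
g'_1 = x_{n-3}, \qquad g'_2 = x_{n-2}, \qquad g'_{n-3} = r, \qquad g'_{n-2} = x_1^2 + \dots + x_{n-4}^2.
\]
Then $g_{n-3}, g_{n-2} \in K'$, and
\[
\sigma = r^{d-1} g'_{n-2} + r^{d-2} (g_{n-3}^2 + g_{n-2}^2) \in K'^2.
\]
This proves (i).

Let $\fp = (x_1, \dots, x_{n-2})$ and $S = \R[x_{n-1}, x_n]$, and denote by a bar the projection $R \to S$ with kernel $\fp$. The forms $\bar g_{n-1}$ and $\bar g_n$ are coprime, and so are $\bar r$ and $\bar g_n$. By Section \ref{sub:ci}, applied to $S$,
\begin{equation}
\label{binary1}
S_{2d-1} \subset J + \fp, \qquad S_{2d} = \bar r\, S_{2d-2} + \bar g_n S_d.
\end{equation}

The space $S_d / \bar r S_{d-2}$ has dimension two, and the class of $\bar g_n$ is not zero. Choose $g'_{n-1} \in S_d$ that completes it to a basis, and put $J' = I' + (g_n)$. Then
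\begin{equation}
\label{binary2}
S_e \subset J' + \fp \qquad \text{for all } e \ge d,
\end{equation}
and in particular for all $e \ge 2d-2$.

We have $KJ + K'J' \subset \fa$. Also $\fp \subset K + K'$, so $\fp^3 \subset \fa$ by \eqref{cube}. To prove (ii), it is therefore enough to show that $(\fp^j)_{2d} \subset \fa + \fp^{j+1}$ for $j = 0, 1, 2$.

For $j = 0$, equations \eqref{binary1} and \eqref{binary2} give $S_{2d} \subset rJ' + (g_n) + \fp \subset \fa + \fp$.

For $j = 1$ we consider the spaces $x_i S_{2d-1}$ with $i \le n-2$. If $i \le n-4$, then $x_i \in K$, and $x_i S_{2d-1} \subset KJ + \fp^2$ by \eqref{binary1}. Otherwise $x_i \in K'$, and $x_i S_{2d-1} \subset K'J' + \fp^2$ by \eqref{binary2}.

For $j = 2$ we consider the spaces $x_i x_k S_{2d-2}$ with $i, k \le n-2$. If both indices are at most $n-4$, then $x_i x_k \in K^2$. Otherwise $x_i x_k \in K'$, and $x_i x_k S_{2d-2} \subset K'J' + \fp^3$ by \eqref{binary2}. This proves (ii) and completes the proof.
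\end{proof}

\begin{remark}
The counterexamples that we obtain have no real zeros other than the origin. Indeed, by \eqref{hsum}, a real zero of $\Phi(p)$ with $p$ definite is a common zero of the $g_i$. The proof also works without change with any real quadratic field in place of $\Q(\sqrt2)$.
\end{remark}

\begin{remark}
\label{remark:left}
Some restriction on $(n,2d)$ is necessary in Theorem \ref{theorem:sharp}. The set $\cE_{n,2d}$ is empty for quadratic forms and for binary forms. By \cite[Theorem 4.1]{Scheiderer}, every element of $\cE_{3,4}$ is a product of four complex linear forms, so in that case the codimension is at least $6$.

The other pairs not covered by Theorem \ref{theorem:sharp} are $(4,4)$, $(4,6)$, $(5,4)$, $(5,6)$, and $(3,2d)$ with $6 \le 2d \le 26$. For these, Corollary \ref{coro:upper} shows that the codimension is at least two, and we have not determined its exact value.
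\end{remark}

\end{document}
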